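\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,titlesec,tikz-cd}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\normalfont(\arabic{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\scat}{\mathcal{C}\mathit{at}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
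\newcommand{\id}{\mathrm{id}}
\newcommand{\oplax}{\mathrm{oplax}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\tu}{\mathbf{1}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\pp}{\mathbin{\square}}

\begin{document}

\title{\textsc{Excision in Oriented Category Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Blakers--Massey theorem for $(\infty,\infty)$-categories and oriented categories: the pushout of an $m$-connected and an $n$-connected functor satisfies base change through dimension $m+n-1$. We extend this to cubes and prove a dual theorem for pullbacks along fibrations. These estimates are the classical ones and do not depend on the categorical dimension. In contrast, the usual formulation of excision holds for $(\infty,k)$-categories with a loss of exactly $k$ dimensions. We deduce a Whitehead theorem for stabilization, and find the exact dimension in which highly connected higher categories can be stably trivial.
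\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Excision}
Spaces are built from pushouts, while their homotopy groups are adapted to pullbacks. The two are linked by the homotopy excision theorem of Blakers and Massey \cite{BM}. It says that for a pushout of spaces
\begin{equation}\label{square}
\begin{tikzcd}
A \ar[r,"f"] \ar[d,"g"'] & B \ar[d,"u"]\\
C \ar[r,"v"'] & P
\end{tikzcd}
\end{equation}
in which $f$ is $m$-connected and $g$ is $n$-connected, the gap map $A\to B\times_PC$ is $(m+n-1)$-connected. Much of unstable homotopy theory rests on this estimate. It implies the theorems of Freudenthal, Hurewicz and Whitehead. Its dual gives Serre's exact sequence of a fibration, and its extension to cubes \cite{Goo} makes Goodwillie's calculus converge.

\subsection{Oriented homotopy theory}
Gepner and Heine treat $\infty$-categories\footnote{As in \cite{GHfib}, a $k$-category is an $(\infty,k)$-category, for $0\le k\le\infty$.} as oriented spaces, and are rebuilding algebraic topology for them. Their theory has fibrations and oriented pullbacks \cite{GHfib}, homotopy posets and Postnikov towers \cite{GHpos}, and oriented colimits \cite{GHcol}. There is a stable theory \cite{Mas,Hstab} and a suspension theorem \cite{Gei}. The purpose of this paper is to supply excision.

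The notion of connectivity is already at hand. A functor is \emph{$n$-full} if it is surjective, up to equivalence, on cells of dimension at most $n$ with any prescribed boundary. For spaces this means $n$-connected.

However, the literal translation of the Blakers--Massey theorem is false. For all $m\le n$ there are pushouts of an $m$-full and an $n$-full functor whose gap map is not even $n$-full (\cref{sharp}). It does not help to replace the pullback by the oriented pullback $B\mathbin{\vec\times}_PC$. For a square of identities this gives the diagonal $A\to\Fun^\oplax(\bD^1,A)$, which is essentially surjective only if all $1$-morphisms of $A$ are invertible.

\subsection{Exact squares}
The correct statement appears when the classical theorem is read fiberwise over $B\times C$. For spaces, the gap map induces on the fiber over $(b,c)$ the composition map
\begin{equation}\label{comp}
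\int^{a\in A} C(ga,c)\times B(b,fa)\longrightarrow P(ub,vc).
\end{equation}
This map also makes sense for $\infty$-categories. Its target is then the fiber of the bifibration $B\mathbin{\vec\times}_PC\to B\times C$ of \cite[\S4.1]{GHfib}.

The map \eqref{comp} is the value at $Y=B(b,-)$ of the base change map
\[
\beta_Y\colon g_!f^*Y\longrightarrow v^*u_!Y .
\]
Here $Y$ is a functor from $B$ to $\infty$-categories, or equivalently a cocartesian fibration over $B$, and $(-)_!$ is left adjoint to restriction. Following Guitart \cite{Gui}, a square is called \emph{exact} if all base change maps are equivalences. Oriented excision says that pushouts are exact in a range.

\subsection{Main results}
Recall that an oriented category is a category enriched in $\infty$-categories under the Gray tensor product.

\begin{theorem}[\cref{BMthm}]
Let \eqref{square} be a pushout of $\infty$-categories or of oriented categories, with $f$ $m$-full and $g$ $n$-full. Then $\beta_Y$ is objectwise $(m+n-1)$-full for every $Y$. In particular, \eqref{comp} is $(m+n-1)$-full.
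\end{theorem}

So the oriented pullback of a pushout square is determined, in this range, by the composite of two profunctors. For spaces this is the classical theorem. There is also a version for cubes.

\begin{theorem}[\cref{higherBM}]
Let $X$ be a strongly cocartesian $r$-cube of $\infty$-categories or oriented categories, with initial edges that are $m_1,\dots,m_r$-full. For all $x,y\in X_\emptyset$ the functor
\[
\colim_{T\subsetneq\{1,\dots,r\}}X_T(x,y)\longrightarrow X_{\{1,\dots,r\}}(x,y)
\]
is $(m_1+\dots+m_r-1)$-full.
\end{theorem}

Iterating this shows exactly how much of the usual formulation survives.

\begin{theorem}[\cref{gap}]
If moreover $X$ is a cube of $k$-categories and all $m_i\ge k+1$, then its gap map is $\big(\sum m_i-(r-1)(k+1)\big)$-full. For squares the bound is $m+n-k-1$, and it is optimal.
\end{theorem}

The dual theorem holds without any loss, provided one pulls back a fibration.

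\begin{theorem}[\cref{dual}]
Let $p\colon E\to X$ be an $n$-full cartesian or cocartesian fibration of $\infty$-categories, let $X'\to X$ be $m$-full, and put $E'=E\times_XX'$. Then $E\sqcup_{E'}X'\to X$ is $(m+n+1)$-full.
\end{theorem}

Finally we ask how much the stable theory sees. Call a pointed $\infty$-category $X$ \emph{$c$-connective} if $*\to X$ is $(c-1)$-full. Let $\Sigma$ be the oriented suspension and $Q=\colim_i\Omega^i\Sigma^i$. For spaces, Whitehead's theorem says that $Q$ detects equivalences as soon as $c\ge2$. For $\infty$-categories no amount of connectivity suffices.

\begin{theorem}[\cref{whitehead} and \cref{acyclic}]
Let $c\ge 2$.
\begin{enumerate}
\item If $k\le 2c-3$, a pointed functor $h$ of $c$-connective $k$-categories is an equivalence as soon as $Qh$ is.
\item There is a $c$-connective $k$-category $X\not\simeq *$ with $QX\simeq *$ if and only if $k\ge 2c-1$.
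\end{enumerate}
\end{theorem}

We do not decide whether (1) extends to $k=2c-2$.

\subsection{Relation to other work}
The closest earlier result is the oriented Freudenthal theorem of Gei{\ss} \cite{Gei}. A suspension theorem of that kind, \cref{freud}(1), is a special case of our excision theorem, and we claim no priority for it. Blakers--Massey theorems are also known for modalities in $\infty$-topoi \cite{ABFJ} and for algebras over operads in spectra \cite{CH}. They concern the gap map, which behaves differently here.

The filtration in \cref{zigzag} is W\"arn's zigzag construction \cite{War}, which he introduced for pushouts of spaces and applied to the classical theorem. We transport it to modules over enriched categories. The limiting case of \cref{BMthm} in which $f$ is fully faithful is due, for $1$-categories, to Haine--Ramzi--Steinebrunner \cite{HRS}.

The factorization systems of \S\ref{sec:full} come from \cite{LMRSW}; see also \cite{GHpos}. The decomposition \eqref{shuffle} is well known, see for instance \cite{Hau}, and we do not claim novelty for the estimate on products that we derive from it. We use straightening \cite{Lou,GHcol} only for the dual theorem and for the interpretation of modules as fibrations.

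\subsection{Notation and terminology}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item A category is a $1$-category. In contrast with \cite{GHfib}, our $\infty$-categories are univalent. Enriched categories that need not be univalent are called \emph{flagged}.
\item $\infty\Cat$ is the category and $\infty\scat$ the $\infty$-category of small $\infty$-categories. We write $\boxtimes$ for the Gray tensor product \cite{Cam}, and $\Fun^\oplax(K,-)$ for the right adjoint of $-\boxtimes K$.
\item $A(x,y)$ is the morphism object of an enriched category $A$. A functor has a property \emph{locally} if all induced maps of morphism objects have it.
\item $\rS(K)$ has two objects $0,1$ and one nontrivial morphism object $\rS(K)(0,1)=K$. We write $i_q\colon\partial\bD^q\to\bD^q$ for the boundary inclusion, so $i_0=(\emptyset\to*)$ and $i_{q+1}=\rS(i_q)$. Topological spheres are denoted $\bS^n$.
\item A class of morphisms is \emph{saturated} if it contains the equivalences and is closed under composition and under colimits in the arrow category. It is then closed under cobase change and sequential composition, and it contains $h'$ whenever it contains $h$ and $h'h$. The pushout product is denoted $\pp$.
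\item An $r$-cube $X$ is a diagram on the poset $I$ of subsets of $\{1,\dots,r\}$. Its \emph{latching map} at $T$ is $\colim_{U\subsetneq T}X_U\to X_T$, and its \emph{gap map} is $X_\emptyset\to\lim_{T\ne\emptyset}X_T$. Given integers $m_i\ge0$, we put $m_T=\sum_{i\in T}m_i$.
\end{enumerate}

\section{Higher categories}

\subsection{Enriched categories}
Let $\mV$ be a presentably monoidal category. Flagged $\mV$-categories with a fixed space of objects $O$ are the algebras in $\mV$ over an operad that depends only on $O$. Their weakly contractible colimits are also colimits of flagged $\mV$-categories. Univalent completion is a left adjoint and does not change morphism objects \cite{GHa}.

\begin{notation}
For a small flagged $\mV$-category $A$, let $\Mod(A)$ be the category of $\mV$-functors $A\to\mV$. We call its objects \emph{modules}.
\end{notation}

The following facts are from \cite{Hin,Henr}.

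\begin{proposition}\label{modules}
Let $f\colon A\to B$ be a functor of small flagged $\mV$-categories.
\begin{enumerate}
\item Restriction of modules to the space of objects of $A$ is monadic and preserves colimits. Evaluation at $a$ has the left adjoint $F_a(V)=A(a,-)\otimes V$.
\item The restriction $f^*$ has a left adjoint $f_!$, and $f_!F_a\simeq F_{fa}$. The unit $\eta_f$ at $F_a(V)$ is the map $A(a,-)\otimes V\to B(fa,f-)\otimes V$.
\item The functor $\Mod(-)$ inverts univalent completion and takes colimits to limits.
\end{enumerate}
\end{proposition}

\begin{definition}
For a commutative square \eqref{square} of $\mV$-categories and $Y\in\Mod(B)$, the \emph{base change map} $\beta_Y\colon g_!f^*Y\to v^*u_!Y$ is the adjoint of $f^*Y\to f^*u^*u_!Y\simeq g^*v^*u_!Y$. The square is \emph{exact} if every $\beta_Y$ is an equivalence.
\end{definition}

\subsection{Full functors}\label{sec:full}
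The next notion is taken from \cite[\S4.3]{GHfib}.

\begin{definition}
Every functor is \emph{$(-1)$-full}. For $n\ge0$, a functor of $\infty$-categories or oriented categories is \emph{$n$-full} if it is essentially surjective and locally $(n-1)$-full.

For $p\ge0$, let $\mL_p$ be the class of $(p-1)$-full functors of $\infty$-categories. Let $\mR_0$ be the class of equivalences, and $\mR_{p+1}$ the class of functors that are locally in $\mR_p$.
\end{definition}

\begin{remark}
By induction, $\mL_p$ is closed under composition, finite products and base change. We have $\rS(h)\in\mL_{p+1}$ if and only if $h\in\mL_p$.
\end{remark}

The following is proved in \cite[\S4]{LMRSW}.

\begin{proposition}\label{enrfact}
Let $(\mL,\mR)$ be a factorization system on a presentably monoidal category $\mV$, with $\mL$ closed under tensor products. Then the essentially surjective functors that are locally in $\mL$, and the functors that are locally in $\mR$, form a factorization system on univalent $\mV$-categories.
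\end{proposition}

\begin{corollary}\label{generation}
The pair $(\mL_p,\mR_p)$ is a factorization system on $\infty\Cat$, and $\mL_p$ is the saturated class generated by the $i_q$ with $q\ge p$.
\end{corollary}

\begin{proof}
Since $\infty\Cat$ is the category of univalent categories enriched in $(\infty\Cat,\times)$, the first claim follows by induction from \cref{enrfact}.

A functor that is right orthogonal to all $i_q$ induces equivalences on all spaces of cells, so it is an equivalence. A functor is right orthogonal to $i_{q+1}$ if and only if it is locally right orthogonal to $i_q$. Hence $\mR_p$ is the right orthogonal class of $\{i_q\}_{q\ge p}$. Now apply \cite[5.5.5.7]{HTT}.
\end{proof}

\begin{lemma}\label{cancel}
Let $h\colon K\to K'$ belong to $\mL_p$.
\begin{enumerate}
\item If $h'h\in\mL_{p+1}$, then $h'\in\mL_{p+1}$.
\item The codiagonal $K'\sqcup_KK'\to K'$ belongs to $\mL_{p+1}$.
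\end{enumerate}
\end{lemma}

\begin{proof}
(1): The functor $h'$ is essentially surjective, which settles $p=0$. If $p\ge1$, every object of $K'$ comes from $K$, and we conclude by induction on morphism $\infty$-categories.

(2): Apply (1) to the cobase change $K'\to K'\sqcup_KK'$ of $h$.
\end{proof}

\begin{lemma}\label{finite}
Let $k<\infty$ and $t\ge k+1$, and let $h\colon X\to Y$ be a $t$-full functor of $k$-categories.
\begin{enumerate}
\item A cell of $X$ is invertible if its image is. Every equivalence $hx\simeq hx'$ lifts to an equivalence $x\simeq x'$.
\item The diagonal $X\to X\times_YX$ is $(t-1)$-full.
\item If $h'\colon W\to X$ is a functor and $hh'$ is $(t-1)$-full, then $h'$ is $(t-1)$-full.
\item If $h$ is $t$-full for all $t$, it is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ these are standard facts about spaces. Let $k\ge1$ and assume them for morphism $\infty$-categories.

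(1): Suppose the $1$-morphism $\alpha$ has invertible image. Lift the inverse to a $1$-morphism $\alpha'$, and lift the two invertible $2$-morphisms that exhibit it as an inverse. The lifts are invertible by induction, so $\alpha$ is invertible. The second claim follows because $h$ is $1$-full.

(2): The diagonal is essentially surjective by (1), and locally $(t-2)$-full by induction.

(3): The functor $h'$ factors as $W\to W\times_YX\to X$. These are base changes of the diagonal of $h$ and of $hh'$.

(4): The functor is essentially surjective, and fully faithful by induction.
\end{proof}

\subsection{Products of full functors}

\begin{theorem}\label{mult}
For both the cartesian product and the Gray tensor product, $\mL_p\pp\mL_q\subset\mL_{p+q}$.
\end{theorem}

\begin{proof}
For a fixed $h$, the maps $h'$ with $h\pp h'\in\mL_{p+q}$ form a saturated class, and similarly in the other variable. By \cref{generation} it suffices to show that $i_p\pp i_q\in\mL_{p+q}$ for all $p,q$. This is clear if $p=0$ or $q=0$.

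\emph{The cartesian product.} Every functor from an object of $\Theta$ to $[1]\times[1]$ factors through one of the two triangles. So the $\Theta$-nerve of $[1]\times[1]$ is the pushout of the nerves of $[2]\leftarrow[1]\to[2]$. Pull this back along $\rS K\times\rS L\to[1]\times[1]$. The nerve is fully faithful and preserves limits \cite[\S2.2]{GHfib}, so we obtain a natural equivalence
\begin{equation}\label{shuffle}
\rS K\times\rS L\simeq(\rS K\vee\rS L)\sqcup_{\rS(K\times L)}(\rS L\vee\rS K).
\end{equation}
Evaluate on maps $h\colon K\to K'$ and $h'\colon L\to L'$. Each term of \eqref{shuffle} gives a square, and we take its latching map. The wedges give pushout squares, because they are pushouts of functors of one variable. The middle term gives $e=\rS(h\pp h')$.

Thus $\rS h\pp\rS h'$ is the pushout, in the arrow category, of two equivalences under $e$. Such a pushout is a cobase change of the codiagonal of $e$. If $h\pp h'\in\mL_t$, then $e\in\mL_{t+1}$, and so $\rS h\pp\rS h'\in\mL_{t+2}$ by \cref{cancel}. The claim follows by induction on $\min(p,q)$.

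\emph{The Gray tensor product.} Write $Y^{\to}=\Fun^\oplax(\bD^1,Y)$. We use two natural formulas from \cite[\S2.3, \S4.1]{GHfib}:
\begin{enumerate}
\item[(a)] the fiber of $Y^\to\to Y\times Y$ over $(x,y)$ is $Y(x,y)$;
\item[(b)] for $\sigma\colon x\to y$ and $\sigma'\colon x'\to y'$, the $\infty$-category $Y^\to(\sigma,\sigma')$ is the pullback of $Y(x,y')^\to\to Y(x,y')^2$ along $Y(y,y')\times Y(x,x')\to Y(x,y')^2$.
\end{enumerate}
We first show that $\mL_p\pp i_1\subset\mL_{p+1}$. By adjunction this is equivalent to the following statement: for $\phi\colon Y\to Z$ in $\mR_{p+1}$, the functor $\delta(\phi)\colon Y^\to\to Z^\to\times_{Z^2}Y^2$ is in $\mR_p$.

The functor $K\boxtimes\partial\bD^1\to K\boxtimes\bD^1$ is essentially surjective if $K$ is an oriented cube. Cubes generate $\infty\Cat$ under colimits, so this holds for every $K$, and the case $p=0$ follows. By (b), $\delta(\phi)$ is locally a base change of $\delta(\phi_{x,y'})$. This gives the induction step.

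By (a), $\rS K$ is obtained from $K\boxtimes\bD^1$ by collapsing the two ends. Hence $i_q$ is a cobase change of $i_{q-1}\pp i_1$, and $i_p\pp i_q$ is a cobase change of $(i_p\pp i_{q-1})\pp i_1$. We conclude by induction on $q$.
\end{proof}

\section{Pushouts of enriched categories}

\subsection{Connectivity structures}

\begin{definition}
A \emph{connectivity structure} on a presentably monoidal category $\mV$ is a sequence of saturated classes $\mL_0\supset\mL_1\supset\cdots$ with $\mL_p\pp\mL_q\subset\mL_{p+q}$.

Maps in $\mL_p$ are called \emph{$p$-connective}. An object $V$ is \emph{connective} if $\emptyset\to V$ is in $\mL_0$. For modules these conditions are imposed objectwise. A $\mV$-category is \emph{connective} if its morphism objects are.
\end{definition}

Every map between connective objects is $0$-connective, and tensoring with a connective object preserves each $\mL_p$.

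\begin{example}\label{mainex}
By \cref{mult}, the classes of $(p-1)$-full functors form a connectivity structure on $\infty\Cat$ for $\times$, for $\boxtimes$, and for the reverse of $\boxtimes$. Here every object is connective.
\end{example}

\begin{notation}
For $f\colon A\to B$ and a map $w\colon M\to M'$ in $\Mod(A)$, let
\[
\hat\eta_f(w)\colon M'\sqcup_Mf^*f_!M\longrightarrow f^*f_!M'
\]
be the map induced by the unit.
\end{notation}

\begin{lemma}\label{leibniz}
Let $f\colon A\to B$ be a locally $m$-connective functor of connective $\mV$-categories, and let $w$ be a $p$-connective map in $\Mod(A)$. Then $f_!w$ is $p$-connective and $\hat\eta_f(w)$ is $(m+p)$-connective.
\end{lemma}

\begin{proof}
The monad of \cref{modules}(1) sends $N$ to $\colim_aA(a,-)\otimes N(a)$, with the colimit taken over the space of objects. It therefore preserves $p$-connective maps. So the bar resolution exhibits $w$ as an iterated colimit of maps $F_a(i)$ with $i\in\mL_p$.

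Both constructions preserve colimits of arrows, so we may assume $w=F_a(i)$. Then $f_!w=B(fa,-)\otimes i$. The value of $\hat\eta_f(w)$ at $a'$ is the pushout product of $A(a,a')\to B(fa,fa')$ with $i$.
\end{proof}

\subsection{The zigzag filtration}

\begin{proposition}\label{zigzag}
Let \eqref{square} be a pushout of flagged or univalent $\mV$-categories, and let $Y\in\Mod(B)$. There is a sequence $\emptyset=M_0\xrightarrow{w_1}M_1\xrightarrow{w_2}M_2\to\cdots$ in $\Mod(A)$ with the following properties.
\begin{enumerate}
\item $M_1=f^*Y$, and $w_2$ is the unit $f^*Y\to g^*g_!f^*Y$.
\item The map $w_{j+1}$ is a cobase change of $\hat\eta_g(w_j)$ for odd $j$, and of $\hat\eta_f(w_j)$ for even $j$.
\item The map $\beta_Y$ is a sequential composite of cobase changes of $g_!w_3,g_!w_5,\dots$. The unit $Y\to u^*u_!Y$ is a sequential composite of cobase changes of $f_!w_2,f_!w_4,\dots$.
\end{enumerate}
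\end{proposition}

\begin{proof}
Let $\mZ$ be the category of triples $Z=(N_B,M,N_C)$ of modules over $B$, $A$ and $C$, equipped with maps $M\to f^*N_B$ and $M\to g^*N_C$. Its colimits are formed componentwise. Call $Z$ \emph{$B$-cartesian} or \emph{$C$-cartesian} if the first or second map is an equivalence. By \cref{modules}(3), $\Mod(P)$ is the full subcategory of triples with both properties.

Define
\[
L_BZ=(N_B,\ f^*N_B,\ N_C\sqcup_{g_!M}g_!f^*N_B).
\]
This triple is $B$-cartesian and receives a map from $Z$. If $Z'$ is $B$-cartesian, then $\Map(Z,Z')$ and $\Map(L_BZ,Z')$ are both identified with
\[
\Map(N_B,N_B')\times_{\Map(M,g^*N_C')}\Map(N_C,N_C').
\]
So $L_B$ is the reflection onto $B$-cartesian triples. Define $L_C$ symmetrically.

Put $Z_0=(Y,\emptyset,\emptyset)$, $Z_1=L_BZ_0$, $Z_2=L_CZ_1$, and continue alternately. The odd terms are $B$-cartesian and the even terms are $C$-cartesian. Hence the colimit $Z_\infty$ lies in $\Mod(P)$. For $Z'\in\Mod(P)$ we have
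\[
\Map(Z_\infty,Z')\simeq\Map(Z_0,Z')\simeq\Map(Y,N_B'),
\]
so $Z_\infty\simeq u_!Y$.

Let $M_j$ be the middle component of $Z_j$. Since $Z_1=(Y,f^*Y,g_!f^*Y)$, we obtain (1). Moreover the map on $C$-components induced by $Z_1\to Z_\infty$ is $\beta_Y$. The description of $L_B$ and $L_C$ then gives (3).

For (2), let $j$ be odd; the even case is symmetric. Let $N$ be the $C$-component of $Z_{j-1}$, so that $g^*N\simeq M_{j-1}$. The $C$-component of $Z_j$ is $N\sqcup_{g_!M_{j-1}}g_!M_j$. Applying $g^*$ gives
\[
M_{j+1}\simeq M_{j-1}\sqcup_{g^*g_!M_{j-1}}g^*g_!M_j .
\]
Here $g^*g_!M_{j-1}\to M_{j-1}$ is a retraction of the unit. Pushing out $\hat\eta_g(w_j)$ along this retraction yields $w_{j+1}$.
\end{proof}

\begin{theorem}\label{abstract}
Let $\mV$ have a connectivity structure. Let \eqref{square} be a pushout in which $A,B,C$ are connective and $f$ is locally $m$-connective, and let $Y\in\Mod(B)$.
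\begin{enumerate}
\item If the unit $f^*Y\to g^*g_!f^*Y$ is $n$-connective, then $\beta_Y$ is $(m+n)$-connective and $Y\to u^*u_!Y$ is $n$-connective.
\item The hypothesis of (1) holds if $Y$ is connective and $g$ is locally $n$-connective.
\item The morphism objects $P(ub,ub')$ are connective for all $b,b'\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): By assumption $w_2$ is $n$-connective. By \cref{leibniz} and \cref{zigzag}(2), $w_3$ is $(m+n)$-connective. Both $f$ and $g$ are locally $0$-connective, so all later $w_j$ are $(m+n)$-connective as well. Now apply \cref{leibniz} and \cref{zigzag}(3).

(2): The unit is $\hat\eta_g(\emptyset\to f^*Y)$, so \cref{leibniz} applies.

(3): Apply (1) and (2) with $n=0$ and $Y=B(b,-)$.
\end{proof}

\subsection{Cubes}
Fix $m_1,\dots,m_r\ge0$, and give $\mV^I=\Fun(I,\mV)$ the objectwise tensor product. The \emph{relative latching map} at $T$ of a map of cubes $V\to V'$ is
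\[
V_T\sqcup_{\colim_{U\subsetneq T}V_U}\colim_{U\subsetneq T}V'_U\longrightarrow V'_T .
\]

\begin{lemma}\label{cubestructure}
Let $\mL^I_p$ be the class of maps in $\mV^I$ whose relative latching map at every $T$ lies in $\mL_{p+m_T}$. These classes form a connectivity structure on $\mV^I$.
\end{lemma}

\begin{proof}
Relative latching maps commute with colimits of arrows. That of a composite is a cobase change of the first followed by the second. So $\mL_p^I$ is saturated.

Let $G_T$ be left adjoint to evaluation at $T$. Thus $G_T(V)$ has the value $V$ on subsets containing $T$ and is initial elsewhere. The class $\mL_p^I$ contains $G_T(i)$ for $i\in\mL_{p+m_T}$. By the skeletal filtration, each of its members is a finite composite of cobase changes of such maps. Finally,
\[
G_T(i)\pp G_{T'}(i')\simeq G_{T\cup T'}(i\pp i')\qquad\text{and}\qquad m_T+m_{T'}\ge m_{T\cup T'}.\qedhere
\]
\end{proof}

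\begin{theorem}\label{cubes}
Suppose that all objects of $\mV$ are connective. Let $X$ be a cube of univalent $\mV$-categories whose latching map at each $T\ne\emptyset$ is essentially surjective and locally $m_T$-connective. Then for $x,y\in X_\emptyset$, the latching map of the cube $U\mapsto X_U(x,y)$ at each $T$ is $m_T$-connective.
\end{theorem}

\begin{proof}
By induction on $T$, all functors $X_\emptyset\to X_T$ are essentially surjective. Replace each $X_T$ by the flagged category with the same morphism objects whose space of objects $O$ is that of $X_\emptyset$. Completion recovers the original cube and its latching maps, so the hypothesis is preserved.

A cube of flagged $\mV$-categories with space of objects $O$ is the same as a flagged $\mV^I$-category with space of objects $O$, and pushouts of these are formed objectwise. We must show that $X$ is connective for the structure of \cref{cubestructure}.

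For a nonempty downward closed $D\subset I$, let $X^D$ be the left Kan extension of $X|_D$. If $D=\{\emptyset\}$, this cube is constant and hence connective. Suppose that $X^D$ is connective, and let $D'=D\cup\{T\}$ with $T$ minimal outside $D$. Define cubes
\[
A_U=X^D_{U\cap T},\qquad B_U=X^{D'}_{U\cap T}.
\]
The map $A_U\to B_U$ is the latching map of $X$ at $T$ if $U\supset T$, and is an equivalence otherwise. Therefore $X^{D'}\simeq B\sqcup_AX^D$.

Each cube $A(x,y)$ has the same latching maps as $X^D(x,y)$ at subsets of $T$, and its other latching maps are equivalences. So $A$ is connective. The relative latching maps of $A(x,y)\to B(x,y)$ are equivalences except at $T$, where we get an $m_T$-connective map. So $B$ is connective. By \cref{abstract}(3), $X^{D'}$ is connective. After finitely many steps we reach $X^I=X$.
\end{proof}

\section{Excision}

\subsection{The Blakers--Massey theorem}
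We now specialize to \cref{mainex}, in which $p$-connective means $(p-1)$-full.

\begin{theorem}\label{BMthm}
Let $m,n\ge0$, and let \eqref{square} be a pushout of $\infty$-categories or of oriented categories. Suppose that $f$ is locally $(m-1)$-full and $g$ is locally $(n-1)$-full. Then $\beta_Y$ is objectwise $(m+n-1)$-full for every $Y\in\Mod(B)$.
\end{theorem}

\begin{proof}
Combine parts (1) and (2) of \cref{abstract}.
\end{proof}

\begin{remark}
Essential surjectivity is not needed here. If $f$ is fully faithful, then $\eta_f$ is an equivalence, and so are all $w_j$ with $j\ge3$. The pushout is then exact.
\end{remark}

\begin{theorem}\label{higherBM}
Let $X$ be an $r$-cube of $\infty$-categories or of oriented categories whose latching map at each $T\neq\emptyset$ is $m_T$-full. Then for $x,y\in X_\emptyset$, the latching map of the cube $U\mapsto X_U(x,y)$ at each $T$ is $(m_T-1)$-full.
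\end{theorem}

\begin{proof}
This is \cref{cubes}.
\end{proof}

The hypothesis holds if $X$ is strongly cocartesian and $X_\emptyset\to X_{\{i\}}$ is $m_i$-full, since the remaining latching maps are then equivalences.

\subsection{The gap map}
We use the following case of \cite[Theorem 2.5]{Goo}: if the latching map of an $r$-cube of spaces at each $T\ne\emptyset$ is $m_T$-connected, then its gap map is $(\sum m_i-r+1)$-connected.

\begin{theorem}\label{gap}
Let $k<\infty$ and $m_1,\dots,m_r\ge k+1$. Let $X$ be an $r$-cube of $k$-categories whose latching map at each $T\ne\emptyset$ is $m_T$-full. Then the gap map of $X$ is $t$-full, where
\[
t=m_1+\dots+m_r-(r-1)(k+1).
\]
\end{theorem}

\begin{proof}
We use induction on $k$, and for fixed $k$ on $r$. The case $k=0$ is Goodwillie's theorem, and the case $r=1$ is the hypothesis. Note that always $t\ge k+1$.

By \cref{higherBM}, each cube $U\mapsto X_U(x,y)$ satisfies the hypotheses for $k-1$ and the numbers $m_i-1$. Its gap map is therefore full in degree
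\[
\textstyle\sum(m_i-1)-(r-1)k=t-1 .
\]
Morphism $\infty$-categories commute with limits, so the gap map of $X$ is locally $(t-1)$-full.

It remains to prove essential surjectivity. Regard $X$ as a map of $(r-1)$-cubes $X'\to X''$, where $X''_T=X_{T\cup\{r\}}$. The cube $X'$ satisfies the hypotheses for $m_1,\dots,m_{r-1}$. So does $X''$: its latching map at $T$ is a cobase change of that of $X$ at $T$, followed by that of $X$ at $T\cup\{r\}$. By induction, the gap maps $X'_\emptyset\to L'$ and $X''_\emptyset\to L''$ are $(k+1)$-full.

The target of the gap map of $X$ is $L'\times_{L''}X''_\emptyset$. An object consists of $l\in L'$, $y\in X''_\emptyset$, and an equivalence between their images in $L''$. We may assume that $l$ comes from some $x\in X_\emptyset$. By \cref{finite}(1) the equivalence lifts to $X''_\emptyset$. So our object is equivalent to the image of $x$.
\end{proof}

In the language of \cite{Goo}, this is the estimate that makes the identity functor of $k$-categories $(k+1)$-analytic.

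\begin{example}\label{sharp}
Let $m,n\ge k$, and put $a=m-k$ and $b=n-k$. The projections of $\bS^a\times\bS^b$ to $\bS^b$ and $\bS^a$ are $a$-connected and $b$-connected, and their pushout is $\bS^{a+b+1}$. The gap map is a section of
\[
\bS^a\times\bS^b\times\Omega\bS^{a+b+1}\to\bS^a\times\bS^b,
\]
so it is not $(a+b)$-connected.

The functor $\rS^k$ preserves pushouts and pullbacks. Applying it gives a pushout of $k$-categories along an $m$-full and an $n$-full functor whose gap map is not $(m+n-k)$-full. Hence \cref{gap} is optimal for squares. The case $k=0$ shows that \cref{BMthm} is optimal. For $k=m\le n$, the gap map is not $n$-full.
\end{example}

\subsection{Pullbacks of fibrations are approximate pushouts}
Let $p\colon E\to X$ be a cocartesian fibration of $\infty$-categories. By \cite[\S3.2]{GHfib}, it has cocartesian lifts of $1$-morphisms, each $E(e,e')\to X(pe,pe')$ is a cartesian fibration, and composition with $1$-morphisms induces maps of cartesian fibrations. A map of cartesian fibrations over a fixed base is an equivalence if it is one on all fibers \cite[\S3.3]{GHfib}.

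The next statement is a consequence of the straightening theorem \cite{Lou,GHcol}. Under straightening, fibers become evaluations and the total $\infty$-category becomes a weighted colimit.

\begin{proposition}\label{straight}
For an $\infty$-category $Z$, let $\infty\scat^{\mathrm{cart}}_{/Z}\subset\infty\scat_{/Z}$ be the locally full subcategory of cartesian fibrations and their maps. It has colimits indexed by all small $\infty$-categories. They are preserved by the inclusion and by passage to fibers.
\end{proposition}

\begin{proposition}\label{exact}
Let \eqref{square} be a pullback square of $\infty$-categories in which $u$ is a cocartesian fibration. Then it is exact.
\end{proposition}

\begin{proof}
Suppose first that $C$ is a point $x\in P$, so that $A$ is the fiber $B_x$. Both sides of $\beta_Y$ preserve colimits in $Y$ and products with $\infty$-categories. So we may take $Y=B(b,-)$, and we must show that
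\[
\colim_{a\in B_x}B(b,a)\longrightarrow Z:=P(ub,x)
\]
is an equivalence.

The diagram $a\mapsto(B(b,a)\to Z)$ takes values in $\infty\scat^{\mathrm{cart}}_{/Z}$. Let $\delta\in Z$, and let $b\to b'$ be a cocartesian lift of $\delta$. Then the fiber of the diagram over $\delta$ is the corepresentable functor $B_x(b',-)$, whose colimit is a point. By \cref{straight}, the displayed map is a cartesian fibration with contractible fibers. Hence it is an equivalence.

In general let $c\in C$. The functor $g$ is a cocartesian fibration, and its fiber over $c$ is the fiber of $u$ over $vc$. The first case applies to both fibers. Base change maps are compatible with pasting of squares, so $\beta_Y$ is an equivalence at $c$.
\end{proof}

\begin{theorem}\label{dual}
Let $m,n\ge0$. Let $p\colon E\to X$ be a cartesian or cocartesian fibration of $\infty$-categories and $q\colon X'\to X$ an $m$-full functor. Suppose that $E'=E\times_XX'\to X'$ is $n$-full, which holds if $p$ is. Then $E\sqcup_{E'}X'\to X$ is $(m+n+1)$-full.
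\end{theorem}

\begin{proof}
After reversing all cells if necessary, we may assume that $p$ is cocartesian. Let $f\colon E'\to E$ and $g\colon E'\to X'$ be the projections and $P$ their pushout. Then $f$ is $m$-full and $g$ is $n$-full. For $e\in E$ and $x\in X'$ consider
\[
\big(g_!f^*E(e,-)\big)(x)\longrightarrow P(ue,vx)\longrightarrow X(pe,qx).
\]
The first functor is $(m+n-1)$-full by \cref{BMthm}. The composite is an equivalence by \cref{exact}. So the second functor is $(m+n)$-full by \cref{cancel}(1).

Both $u$ and $v$ are essentially surjective, being cobase changes of $g$ and $f$. Hence $P\to X$ is locally $(m+n)$-full. It is essentially surjective because $q$ is.
\end{proof}

Taking $X'=*$ gives the oriented form of Serre's theorem.

\begin{corollary}
Let $E\to X$ be a cartesian or cocartesian fibration, with fiber $F$ over a base point. If $*\to X$ is $m$-full and $F\to*$ is $n$-full, where $m,n\ge0$, then $E/F\to X$ is $(m+n+1)$-full.
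\end{corollary}

\begin{example}
The fibration hypothesis is necessary. The functor $*\to B\mathbb N$ is $0$-full, and its pullback along itself is a point. The resulting functor from the pushout is again $*\to B\mathbb N$, which is not $1$-full.
\end{example}

\section{Suspension}

\subsection{The Freudenthal theorem}
For a pointed $\infty$-category $X$, put $\Omega X=X(*,*)$ and $\Sigma X=\rS X\sqcup_{\bD^1}*$. Then $\Sigma$ is left adjoint to $\Omega$. We write $J=\Omega\Sigma$ and $Q=\colim_i\Omega^i\Sigma^i$.

The functor $\Sigma h$ is a cobase change of $\rS h$. So $\Sigma$ raises fullness by one, and it raises categorical dimension by at most one. The functor $\Omega$ lowers both by one and preserves pullbacks.

\begin{theorem}\label{freud}
Let $X$ be a $c$-connective pointed $\infty$-category.
\begin{enumerate}
\item The functors $X\to JX$ and $X\to QX$ are $(2c-1)$-full.
\item If $h\colon X\to X'$ is a $j$-full pointed functor with $j\ge c-1$, then $X'\sqcup_XJX\to JX'$ is $(j+c)$-full.
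\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mV$ have a connectivity structure with connective unit $\tu$, and let $\tu\to V$ be $c$-connective. Form \eqref{square} with $A=\rS(\tu)$, $B=\rS(V)$, and $C$ the one-object category with morphism object $\tu$. Then $f$ is locally $c$-connective. Modules over $A$ are arrows of $\mV$, and $g_!$ takes the target of an arrow.

For $Y=B(0,-)$, the module $f^*Y$ is the arrow $\tu\to V$. Its unit map to the arrow $\id_V$ is $c$-connective. By \cref{abstract}(1), the map $\beta_Y\colon V\to P(*,*)$ is $2c$-connective.

For $\mV=\infty\Cat$ and $V=X$, this map is $X\to JX$. Applying the result to $\Sigma^iX$ shows that $\Omega^i\Sigma^iX\to\Omega^{i+1}\Sigma^{i+1}X$ is $(2c+i-1)$-full. This proves (1).

For (2), let $\mV$ be the arrow category of $\infty\Cat$, with the structure of \cref{cubestructure} for $r=1$ and $m_1=j+1-c$. Let $V=h$. The map $\tu\to V$ is $c$-connective. The two evaluation functors are monoidal left adjoints, so change of enrichment along them preserves the pushout. Thus $P(*,*)$ is the arrow $Jh$. The relative latching map of $h\to Jh$ lies in $\mL_{2c+m_1}=\mL_{j+c+1}$, as claimed.
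\end{proof}

\subsection{The Whitehead theorem}

\begin{lemma}\label{hurewicz}
Let $c\ge2$, $k\le 2c-3$ and $j\ge2c-2$. Let $h\colon X\to X'$ be a $j$-full pointed functor of $c$-connective $k$-categories. Then $X\to X'\times_{QX'}QX$ is $(j+1)$-full.
\end{lemma}

\begin{proof}
Let $P=X'\sqcup_XJX$. By \cref{freud}(1) and \cref{gap}, the functor $X\to X'\times_PJX$ is full in degree $j+(2c-1)-(k+1)\ge j+1$.

The functor $X'\times_PJX\to X'\times_{JX'}JX$ is a base change of the diagonal of $P\to JX'$. By \cref{freud}(2) and \cref{finite}(2), it is full in degree $j+c-1\ge j+1$. Hence
\[
X\to X'\times_{JX'}JX\quad\text{is $(j+1)$-full.}
\]

This argument used only that $c\ge2$, $k\le2c-3$ and $j\ge\max(k+1,c-1)$. So it applies to $\Sigma^ih$, with $c,k,j$ all increased by $i$. Put $Q_i=\Omega^i\Sigma^i$ and apply $\Omega^i$. We find that $Q_iX\to Q_iX'\times_{Q_{i+1}X'}Q_{i+1}X$ is $(j+1)$-full.

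By base change and composition, $X\to X'\times_{Q_iX'}Q_iX$ is $(j+1)$-full for all $i$. Filtered colimits commute with pullbacks in $\infty\Cat$, so the claim follows.
\end{proof}

\begin{theorem}\label{whitehead}
Let $c\ge2$ and $k\le2c-3$. A pointed functor $h\colon X\to X'$ of $c$-connective $k$-categories is an equivalence if $Qh$ is.
\end{theorem}

\begin{proof}
The functors $X\to QX\simeq QX'$ and $X'\to QX'$ are $(2c-1)$-full functors of $k$-categories. By \cref{finite}(3), $h$ is $(2c-2)$-full. If $h$ is $j$-full with $j\ge2c-2$, then it is $(j+1)$-full by \cref{hurewicz}. So $h$ is an equivalence by \cref{finite}(4).
\end{proof}

\subsection{Acyclic $\infty$-categories}
Recall from \cite{GHa} that $\Omega^c$ takes values in $\bE_c$-monoidal $\infty$-categories. It has a fully faithful left adjoint $B^c$, whose values are $c$-connective.

For objects $x,y$ of an $\bE_c$-monoidal $\infty$-category, the fundamental class of $\bE_c(2)\simeq\bS^{c-1}$ gives an invertible $(c-1)$-cell $\lambda_{x,y}$. It is an automorphism of the iterated identity of $x\otimes y$. For $c=2$ it is the double braiding, and in a $c$-fold loop space it is the Whitehead product, up to sign and translation. It is trivial if $x$ is the unit, or if the structure extends to $\bE_{c+1}$.

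\begin{notation}
We define semiadditive presentably symmetric monoidal categories $\mA_r$ of \emph{linear $r$-categories}. Let $\mA_0$ be the ordinary category of rational vector spaces. Let $\mA_{r+1}$ be the full subcategory of univalent $\mA_r$-categories that have finite direct sums.

Direct sums are preserved by all $\mA_r$-functors, and are adjoined freely by closing the Yoneda image under them. So $\mA_{r+1}$ is an accessible localization. It is closed under $\Fun(K,-)$, so it inherits a symmetric monoidal structure for which the inclusion is lax symmetric monoidal. It is semiadditive because a functor out of a product is the direct sum of its restrictions to the factors.

Iterated change of enrichment gives lax symmetric monoidal functors $\Gamma\colon\mA_r\to r\Cat$. In $\Gamma M$, parallel cells of dimension less than $r$ have direct sums, and parallel $r$-cells form vector spaces. All compositions are bilinear, and zero cells exist between any two parallel cells of dimension less than $r$.
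\end{notation}

\begin{lemma}\label{twisted}
For $c\ge2$ there is a nonzero $\bE_c$-algebra $M$ in $\mA_{c-1}$ such that $\Gamma M$ has invertible objects $a,b$ with $\lambda_{a,b}=-1$.
\end{lemma}

\begin{proof}
Consider the composite $K(\bZ^2,c)\to K(\bZ,2c)\to K(\bQ^\times,2c)$ of the cup product and the map induced by $1\mapsto-1$. In its fiber, the Whitehead product of the two generators of $\pi_c$ is $-1\in\bQ^\times=\pi_{2c-1}$.

Looping $c$ times gives an $\bE_c$-map $\bZ^2\to B^c\bQ^\times$, with fiber $G$. Scalar multiplication gives an $\bE_\infty$-map from $B^c\bQ^\times$ to the invertible objects of $\mA_{c-1}$. Let $M$ be the colimit of the composite $\bZ^2\to\mA_{c-1}$. This Thom object is an $\bE_c$-algebra \cite{AB}, and its underlying object is a sum of copies of the unit.

The nullhomotopy over $G$ gives an $\bE_c$-map from $G$ to the space of objects of $\Gamma M$. It sends $\pi_{c-1}G=\bQ^\times$ to the scalars, up to inversion. Let $a,b$ be the images of the generators of $\pi_0G$.
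\end{proof}

\begin{theorem}\label{acyclic}
Let $c\ge2$. If $k\le2c-2$, every $c$-connective $k$-category $X$ with $QX\simeq*$ is trivial. There is a nontrivial $c$-connective $(2c-1)$-category $X$ with $\Sigma X\simeq*$.
\end{theorem}

\begin{proof}
In the first situation, $X\to QX\simeq*$ is $(k+1)$-full by \cref{freud}(1). So $X$ is a space by \cref{finite}(1), and it is trivial by \cref{whitehead} with $k=0$.

For the second claim, let $M$ be as in \cref{twisted} and put $X=B^c\Gamma M$. This is a nontrivial $c$-connective $(2c-1)$-category. The unit $X\to\Omega\Sigma X$ corresponds to an $\bE_c$-monoidal functor
\[
\phi\colon\Gamma M\to\Omega^{c+1}\Sigma X .
\]
We show that $\phi$ is trivial. Then the identity of $\Sigma X$ factors through the point, so $\Sigma X\simeq *$.

The target of $\phi$ is $\bE_{c+1}$-monoidal, so $\phi$ sends every $\lambda_{x,y}$ to an identity. For a cell $z$ of dimension $d\le c-2$, let $\epsilon_z$ be the $(c-1)$-cell $\mathrm{diag}(-1,1)$ on the iterated identity of $z\oplus z$.

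Take $x=a\oplus\tu$ and $y=b\oplus(a\otimes b)$. The operations of $M$ are bilinear, so $\lambda_{x,y}$ is diagonal. For $z=a\otimes b$, the object $x\otimes y$ has the summand $z\oplus z$, on which the entries are $\lambda_{a,b}=-1$ and $\lambda_{\tu,z}=1$. Composing with the inclusion and projection of this summand shows that $\phi(\epsilon_z)$ is an identity.

If $d<c-2$, whiskering $\epsilon_z$ with the diagonal $z\to z\oplus z$ and the codiagonal gives $\epsilon_{\id_z}$. By induction, $\phi(\epsilon_z)$ is an identity when $z$ is the $(c-2)$-dimensional identity of $a\otimes b$. For this $z$ we compute
\[
\begin{pmatrix}1&-1\end{pmatrix}\epsilon_z\begin{pmatrix}1\\1\end{pmatrix}=-2,\qquad
\begin{pmatrix}1&-1\end{pmatrix}\begin{pmatrix}1\\1\end{pmatrix}=0 .
\]
So $\phi$ sends the zero endomorphism of $z$ to an invertible cell. Since $a\otimes b$ is invertible, the same holds for the scalar $0$ on the unit object. This scalar is idempotent, so $\phi(0)$ is an identity. For any $(c-1)$-cell $\alpha$ it follows that $\phi(\alpha)\simeq\phi(\alpha\otimes0)$. Hence parallel $(c-1)$-cells have equivalent images.

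Next, $\phi$ inverts all cells of positive dimension. Given a cell $\alpha\colon s\to t$, consider its two composites with the zero cell $t\to s$. In dimension $c-1$ they are parallel to identities, so $\phi$ sends them to identities. In lower dimensions they are connected to identities by cells of one dimension higher, which $\phi$ inverts by descending induction.

Therefore $\phi$ factors, as an $\bE_c$-monoidal functor, through the classifying space of $\Gamma M$. This is a connected $H$-space. Multiplication by the zero object is thus homotopic to the identity, and it is also constant. So the classifying space is contractible and $\phi$ is trivial.
\end{proof}

\end{document}
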